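\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\B{\mathcal B}
\newcommand\E{\mathcal E}
\newcommand\I{\mathcal I}
\newcommand\Lin{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Q{\mathcal Q}
\newcommand\R{\mathbf R}
\newcommand\bfp{\mathbf p}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\dv{d_V}
\newcommand\ox{\operatorname{ord}_x}
\newcommand\oy{\operatorname{ord}_y}
\newcommand\pt[1]{\par\smallskip\noindent{\rm\bf [#1]}\ }

\begin{document}
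\title{B\"acklund Transformations for\\ Linear Hyperbolic Equations:\\ Symmetry Reduction and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Anderson and Fels showed in \cite{AF1} how to obtain B\"acklund transformations from symmetry groups. In \cite{AF2} they proved a converse for a class of transformations to the wave equation. This article extends that converse to every linear hyperbolic equation
\begin{equation}\label{L}
\Lin:\qquad Lu=u_{xy}+a(x,y)u_x+b(x,y)u_y+c(x,y)u=0,
\end{equation}
with no bound on the order of the transformation or on the dimension of its fibres. When the Laplace sequence of $\Lin$ is infinite in both directions, as it is for generic coefficients, we also find all the hyperbolic systems which are related to $\Lin$.

A B\"acklund transformation between differential systems $\I_1$ and $\I_2$ is a system $\B$ together with two integrable extensions
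\[
\I_1\ \xleftarrow{\ \bfp_1\ }\ \B\ \xrightarrow{\ \bfp_2\ }\ \I_2 .
\]
We write $r_1$ and $r_2$ for the dimensions of the fibres. The construction of Anderson and Fels is as follows.

\begin{ThmA}[\cite{AF1}]
Let $G_1$, $G_2$ and $H\subset G_1\cap G_2$ be symmetry groups of a differential system $\M$ which act regularly and transversely. Then $\M/H$, with the two orbit projections, is a B\"acklund transformation between $\M/G_1$ and $\M/G_2$.
\end{ThmA}

We say that $\B$ \emph{arises by symmetry reduction} if it has this form locally, after prolongation. Section 7 of \cite{AF2} proves that it does when $\I_1$ is the wave equation, $r_1=r_2=1$, and $\I_2$ is a Monge-Amp\`ere system which is Darboux integrable after one prolongation but not Monge integrable. These transformations had been studied by Clelland and Ivey \cite{CI}. It is also proved in \cite{AF2} that none exists if $\I_2$ has Vessiot algebra $\mathfrak{so}(3)$. The proofs depend on the Vessiot group, which a general linear equation does not possess.

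Throughout this paper, systems are real analytic and may be prolonged as often as needed. Conclusions are local and hold on an open set which can be found inside any prescribed open set. Systems are assumed to have no first integrals, so a family of transformations is treated one member at a time.

Extending the terminology of \cite{AF2}, we call $\bfp_a$ \emph{minimally compatible} if every intermediate integral of $\B$ is constant on its fibres. We call it \emph{maximally compatible} if each of the two families of intermediate integrals contains a full set of fibre coordinates. Our main result is the following.

\begin{ThmB}
Let $\B$ be a B\"acklund transformation between a linear equation $\I_1=\Lin$ and a hyperbolic system $\I_2$.
\pt{i} Let the Laplace sequence of $\Lin$ be infinite in both directions. If $x$ and $y$ are functions on $\I_2$, or if $r_1=r_2=1$, then $\B$ arises by symmetry reduction.
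\pt{ii} Let the Laplace sequence terminate in one or both directions. If each of $\bfp_1$, $\bfp_2$ is either minimally or maximally compatible, then $\B$ arises by symmetry reduction.
\pt{iii} Let $\I_a^+$ be the smallest system between $\B$ and $\I_a$ on which all the intermediate integrals of $\B$ are defined. As a transformation between $\I_1^+$ and $\I_2^+$, the system $\B$ always arises by symmetry reduction.
\end{ThmB}

The first hypothesis in {\bf[i]} is automatic when $\I_2$ has the form
\begin{equation}\label{f}
U_{xy}=f(x,y,U,U_x,U_y).
\end{equation}
The hypothesis in {\bf[ii]} is automatic in the situation of \cite{AF2} (Remark \ref{recover}). Examples \ref{ex1} and \ref{ex2} show that the hypotheses of {\bf[i]} and {\bf[ii]} cannot be omitted.

To describe the systems $\I_2$ in case {\bf[i]}, let $\Lin'$ be an equation of the form \eqref{L} with unknown $t$. A \emph{quadratic system over $\Lin'$} is obtained by adjoining finitely many potentials $w^\alpha$, where $w^\alpha_x$ and $w^\alpha_y$ are polynomials of degree at most two in $t$ and its derivatives, with coefficients depending on $(x,y)$. It is \emph{homogeneous} if these polynomials are quadratic forms. It then admits the scaling $(t,w)\mapsto(\lambda t,\lambda^2w)$.

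\begin{ThmC}
Let the Laplace sequence of $\Lin$ be infinite in both directions. A hyperbolic system $\I_2$ admits a B\"acklund transformation to $\Lin$ if and only if $\I_2=\Q/\Gamma$, where $\Q$ is a quadratic system over an equation related to $\Lin$ by a linear B\"acklund transformation, and $\Gamma$ is a finite dimensional symmetry algebra acting freely and transversely. If $x$ and $y$ are functions on $\I_2$, one can arrange that either $\Gamma=0$, or $\Q$ is homogeneous and $\Gamma$ generates the scaling.
\end{ThmC}

For the equations \eqref{f} this leads to a short list.

\begin{ThmD}
Suppose that \eqref{f} has no intermediate integrals, of any order, except functions of $x$ and functions of $y$. Then it admits a B\"acklund transformation to some linear equation \eqref{L} if and only if a substitution $U=g(x,y,v)$ turns it into one of the following:
\pt{a} a linear equation;
\pt{b} Moutard's equation $v_{xy}=(p\,e^{-v})_x-(q\,e^{v})_y$, where $p,q$ are functions of $(x,y)$;
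\pt{c} a branch of Goursat's equation $v_{xy}^2=4\lambda(x,y)\,v_xv_y$;
\pt{d} the equation satisfied by $v=w/t^2$, where $t$ solves a linear equation and $w$ is a potential for which $w_x$ is a quadratic form in $(t,t_x)$ and $w_y$ is a quadratic form in $(t,t_y)$.
\par\smallskip\noindent
In cases {\rm\bf[b]}--{\rm\bf[d]} there is a B\"acklund transformation with 1-dimensional fibres between the Monge-Amp\`ere system of the equation and that of a linear equation.
\end{ThmD}

Finally, the non-existence theorem of \cite{AF2} holds with any linear equation in place of the wave equation.

\begin{ThmE}
Let $\I_2$ be a Darboux integrable hyperbolic system with Vessiot algebra $\g$. If $\I_2$ has a B\"acklund transformation to a linear equation $\I_1$, then $\g$ has a subalgebra $\mathfrak s$ with $\operatorname{codim}\mathfrak s\le r_2$ and $\dim[\mathfrak s,\mathfrak s]\le r_1$. In particular, if $\g=\mathfrak{so}(3)$, then $r_2\ge2$ or $r_1\ge3$.
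\end{ThmE}

Equations {\bf[b]} and {\bf[c]} and their linearizations are classical; see \cite{G} for the early work of Clairin and Goursat on first order transformations. Meshkov and Sokolov \cite{MS} found instances of {\bf[b]}, {\bf[c]} and {\bf[d]} while classifying autonomous equations with third order symmetries. The content of Theorem D is that the list is complete, for all orders and fibre dimensions and with no symmetry assumption. Hu \cite{H1,H2} has studied transformations of Monge-Amp\`ere systems with fibres of dimension one and two by the method of equivalence. For evolution equations, group quotients of linear equations appear in \cite{SS}, and coverings of arbitrary order are studied in \cite{Ig}.

Section 2 sets up the tools. Section 3 determines the extensions of a linear equation with infinite Laplace sequence. Theorems B{\bf[i]} and C are proved in Section 4, and Theorem D in Section 5. Section 6 treats terminating Laplace sequences and ends with the proof of Theorem E.

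\section{Preliminaries}

\subsection{Extensions and Symmetries}

We identify a hyperbolic system of class $s$ \cite{BGH} with its infinite prolongation. Each function or form on it involves finitely many coordinates, and its two characteristic line fields span an involutive distribution. An \emph{extension} $\E\to\I$ of rank $r$ is locally a projection $\I\times\R^r\to\I$, together with lifts of the two line fields which again span an involutive distribution. These are the finite dimensional coverings of \cite{KV}. Since the lifts involve finitely many coordinates, they are also the prolongations of the integrable extensions of finite prolongations of $\I$.

We work on connected coordinate neighbourhoods, which are shrunk finitely many times without comment. Let $K(\E)$ be the field of quotients of analytic functions on $\E$. Vector bundles are treated as vector spaces over this field.

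A \emph{symmetry} is a vector field which preserves both line fields. A \emph{first integral} is a non-constant local function which is constant along both. If $\I$ has no first integrals, then a first integral of an extension of $\I$ is not constant on the fibres, and its generic level sets are extensions of smaller rank. We always pass to level sets until no first integrals remain.

Let $V(\E/\I)$ be the vertical bundle. If $X$ is a characteristic vector field and $Z$ is vertical, then $[X,Z]$ is a multiple of $X$ plus a vertical field $\nabla_XZ$. This defines a flat connection along the characteristic directions, whose flat sections are the vertical symmetries. A bundle of finite rank with such a connection is called \emph{flat}, and it is \emph{trivial} if it has a flat frame. We use three elementary facts.

\pt{F1} An invariant subbundle of a trivial bundle is spanned by constant combinations of the flat frame. Indeed, the entries of its reduced echelon basis are constant along both line fields. In particular, flat sections which are independent over $\R$ are independent over $K(\E)$.

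\pt{F2} Every flat bundle becomes trivial on some extension. As in Picard-Vessiot theory, take the frame bundle and pass to level sets.

\pt{F3} The leaf space of an involutive invariant subbundle of $V(\E/\I)$ is a system lying between $\E$ and $\I$.
\smallskip

If $\E'\to\E$ is an extension, a section of $V(\E/\I)$ over $\E'$ is regarded as a derivation $K(\E)\to K(\E')$.

\begin{Lemma}\label{crit}
A B\"acklund transformation $\B$ arises by symmetry reduction if and only if there is an extension $\M\to\B$ for which $V(\M/\I_1)$ and $V(\M/\I_2)$ are trivial.
\end{Lemma}
\begin{proof}
If the two bundles are trivial, so is $V(\M/\B)$, by [F1]. The flat sections of the three bundles form finite dimensional Lie algebras $\Gamma_{G_1}$, $\Gamma_{G_2}$ and $\Gamma_H\subset\Gamma_{G_1}\cap\Gamma_{G_2}$. These act freely and transversely, with orbit spaces $\I_1$, $\I_2$ and $\B$. Their elements are determined by their values on finitely many fibre coordinates. So if the $\bfp_a$ are given as integrable extensions of finite dimensional systems, the algebras act on every sufficiently high finite prolongation of $\M$.

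Conversely, in Theorem A the vertical bundles are spanned by symmetries. By [F1] they remain trivial on passing to level sets of first integrals.
\end{proof}

\subsection{Contact Forms and Intermediate Integrals}

Suppose that $\E$ has independent variables $x,y$ whose total derivatives $D_x,D_y$ span the characteristic line fields. Write $K=K(\E)$, and let $k\subset K$ be the field of functions of $(x,y)$. If $\E\to\I$ is an extension, a set of functions on $\E$ \emph{generates} an intermediate system as follows. Add $x$, $y$ and $K(\I)$ to the set, close it under $D_x$ and $D_y$, and apply [F3] to its annihilator in $V(\E/\I)$.

Put $\dv f=df-D_xf\,dx-D_yf\,dy$, and let $\Omega=\Omega(\E)$ be the $K$-span of these forms. The operator $\dv$ extends to contact forms of higher degree and satisfies the Poincar\'e lemma. It commutes with the Lie derivatives by $D_x$ and $D_y$, which make $\Omega$ a $K[D_x,D_y]$-module.

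The intermediate integrals are the \emph{$x$-integrals} ($D_yJ=0$) and the \emph{$y$-integrals} ($D_xJ=0$). Let $\hat T(\E)$ be the union of the finite dimensional $D_y$-invariant subspaces of $\Omega$, and define $\check T(\E)$ in the same way with $D_x$. Both are submodules. Part {\bf[i]} of the next lemma adapts a fact familiar in control theory \cite{AMP}. For two special kinds of transformation, the preservation of integrals in {\bf[ii]} is treated in \cite{St}.

\begin{Lemma}\label{tors}
The following statements hold, as do those with $x$ and $y$ interchanged.
\pt{i} A form lies in $\hat T$ if and only if, on some open set, it is a combination of forms $\dv J$ with $J$ an $x$-integral. The module $\Omega$ has no non-zero finite dimensional submodule, and $\hat T\cap\check T=0$.
\pt{ii} If $\E'\to\E$ is an extension and $\hat T(\E)=0$, then $\hat T(\E')=0$.
\end{Lemma}
\begin{proof}
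The largest $D_y$-invariant subspace of a finite dimensional space $A\subset\Omega$ is found by repeatedly replacing $A$ with the kernel of the $K$-linear map $D_y\colon A\to\Omega/A$. Hence the formation of $\hat T$ commutes with enlarging the coefficient field, and in particular with restriction to open sets.

A finite dimensional $D_y$-invariant subspace $A$ is a Pfaffian system on a finite prolongation, for which the values of $D_y$ are Cauchy characteristic vectors. Its Cartan system contains $A$ and is locally spanned by differentials $dJ$ with $D_yJ=0$. This proves the first assertion, the converse being clear. If $A$ is also $D_x$-invariant, these $J$ are first integrals, so $A=0$. An element of $\hat T\cap\check T$ generates a finite dimensional submodule and therefore vanishes.

For {\bf[ii]}, the first paragraph shows that $\hat T(\E')$ meets $K(\E')\Omega(\E)$ trivially. The latter has finite codimension, so $\hat T(\E')$ is a finite dimensional submodule.
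\end{proof}

The equation $\Lin$ has non-trivial integrals in one family exactly when its Laplace sequence terminates in the corresponding direction. This is classical; see \cite{AK,JA}. The sequence is therefore infinite in both directions exactly when $\hat T(\Lin)=\check T(\Lin)=0$.

\subsection{Symbols}

Let $\E$ be an extension of $\Lin$ and put $\theta=\dv u$. The forms $\theta$, $D_x^i\theta$, $D_y^j\theta$ $(i,j\ge1)$ are independent. Let $\Lambda_0$ be their span over $k$ and $\Omega_0$ their span over $K$. Then $\Omega/\Omega_0$ is finite dimensional.

Since $(D_x+b)D_y\theta=-(aD_x+c)\theta$, the $K[D_x]$-module $\Omega/K[D_x]\theta$ is a torsion module. Thus every $\omega\in\Omega$ satisfies a relation $A\omega=C\theta$ with $A,C\in K[D_x]$ and $A\neq0$. Its \emph{symbol} is
\[
\sigma(\omega)=A^{-1}C\in K((D_x^{-1})),
\]
computed in the division ring of formal pseudo-differential operators. By the Ore property, $\sigma$ is well defined and $K[D_x]$-linear. Its kernel is $\check T$, and it is unchanged by passing to an extension. For a function $f$ we write $\sigma(f)=\sigma(\dv f)$. The use of such series comes from the symmetry approach to integrability \cite{MSY}.

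Let $Z\colon K(\E)\to K(\E')$ be a vector field over an extension which annihilates $x,y$ and commutes with $D_x,D_y$. With derivations acting on a series through its coefficients, we have
\begin{align}
\sigma(D_y\omega)&=D_y(\sigma(\omega))+\sigma(\omega)S,& S&=-(D_x+b)^{-1}(aD_x+c)=-a+O(D_x^{-1}),\label{sy}\\
\sigma(Zf)&=Z(\sigma(f))+\sigma(f)R_Z,& R_Z&=\sigma(Zu).\label{sz}
\end{align}
To see this, extend the second formula to forms by the Lie derivative. In each formula the difference of the two sides is then $K[D_x]$-linear on $\Omega$ and vanishes on $\theta$, so it is zero.

Let $\ox\omega$ be the order of $\sigma(\omega)$, and define $\oy$ by interchanging $x$ and $y$. The operator $D_x$ raises $\ox$ by exactly one, and by \eqref{sy} the operator $D_y$ does not raise it.

\section{Integrable Extensions of Linear Equations}

In Sections 3--5 the Laplace sequence of $\Lin$ is infinite in both directions. By Lemma \ref{tors}, $\hat T=\check T=0$ on every extension $\E$ of $\Lin$. In particular $\sigma$ is injective.

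\subsection{Affine Functions}

Let $\Lambda\subset\Omega(\E)$ consist of the forms whose symbols have all their coefficients in $k$. We call a function $F$ \emph{affine} if $\dv F\in\Lambda$. Note that $F$ is affine whenever $D_xF$ is.

\begin{Lemma}\label{aff}
{\rm\bf[i]} $\Lambda$ is a $k[D_x,D_y]$-module and $\Lambda/\Lambda_0$ is finite dimensional over $k$. Elements of $\Lambda$ which are independent over $k$ are independent over $K$. Interchanging $x$ and $y$ does not change $\Lambda$.
\pt{ii} A function on $\E$ which satisfies any equation of the form \eqref{L} is affine.
\pt{iii} If $\beta$ is a contact 2-form and $D_x\beta\in\Lambda\wedge\Lambda$, then $\beta\in\Lambda\wedge\Lambda$, where the span is over $k$.
\pt{iv} Every form in $\Lambda$ is $\dv$-exact.
\end{Lemma}
\begin{proof}
{\bf Part [i]}: $\Lambda$ is a module by \eqref{sy}. Sequences with entries in $k$ which are independent over $k$ remain so over $K$. Hence $\dim_k\Lambda/\Lambda_0\le\dim_K\Omega/\Omega_0$. For $\omega\in\Lambda$ there is therefore a non-zero $A\in k[D_y]$ with $A\omega\in\Lambda_0$, and so the symbol of $\omega$ in $D_y$ also has coefficients in $k$.

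{\bf Part [ii]}: Let $F$ satisfy the equation with coefficients $a',b',c'$, and let $S'$ be the corresponding series. By \eqref{sy}, the series $R=\sigma(F)=\sum_{n\ge0}R_nD_x^{m-n}$ satisfies $D_y(R)+RS=S'R$. Thus $(D_y+a'-a)R_n$ is a $k$-linear combination of $R_0,\dots,R_{n-1}$ and their $D_x$-derivatives. If these lie in $k$, then $(D_y+a'-a)\dv R_n=0$. So $\dv R_n\in\hat T=0$, and $R_n\in k$ by induction.

{\bf Part [iii]}: Taking symbols in both factors embeds $\Omega\otimes_K\Omega$ in a space of series in two commuting variables $\lambda,\mu$, with exponents bounded above. On these series $D_x$ acts as multiplication by $\lambda+\mu$ plus differentiation of the coefficients. The part $\beta_d$ of total degree $d$ is a Laurent polynomial, and
\[
(\lambda+\mu)\beta_d=(D_x\beta)_{d+1}-D_x(\beta_{d+1}).
\]
By descending induction, all the coefficients of $\beta$ lie in $k$.

Let $A$ be the smallest subspace of $\Omega$ with $\beta\in A\otimes A$. It is spanned by the forms obtained from $\beta$ by extracting the coefficient of one power of $\mu$, and these lie in $\Lambda$. In a basis of $A$ chosen from $\Lambda$, the components of $\beta$ are the unique solution of a linear system over $k$. So they lie in $k$.

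{\bf Part [iv]}: If $\omega\in\Lambda$, then $A\omega\in\Lambda_0$ for some non-zero $A\in k[D_x]$, and hence $A\,\dv\omega=0$. The part of highest degree in $\lambda,\mu$ shows that $\dv\omega=0$. By {\bf[i]}, only finitely many new primitives are needed.
\end{proof}

The next lemma recovers the Laplace sequence from the two orders.

\begin{Lemma}\label{basis}
Every non-zero submodule $\Lambda'\subset\Lambda$ has a $k$-basis $\dv\psi_n$, $n\in\mathbf Z$, with $\ox\psi_n=n$ and $\oy\psi_n=m-n$ for a fixed integer $m$.
\end{Lemma}
\begin{proof}
Let $d(i,j)$ be the dimension of the space of forms in $\Lambda'$ with $\ox\le i$ and $\oy\le j$. It is finite by Lemma \ref{aff}{\bf[i]}, and lowering $i$ or $j$ by one lowers it by at most one.

For $\omega\ne0$ the forms $\omega$, $D_x^p\omega$, $D_y^q\omega$ $(p,q\ge1)$ are independent, as their orders show. Using one such $\omega\in\Lambda'$, we find an integer $m$ with $d(i,j)=i+j+1-m$ for all large $i,j$. Hence $d(i,j)\ge i+j+1-m$ for all $i,j$. Using an arbitrary non-zero $\omega\in\Lambda'$, we find $\ox\omega+\oy\omega\ge m$. So for each $n$ there is a form with orders exactly $(n,m-n)$. These forms are independent, and the formula for $d(i,j)$ shows that they span.
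\end{proof}

Comparing orders gives
\begin{equation}\label{chain}
D_x\psi_n=\alpha_n\psi_{n+1}+\beta_n\psi_n+\gamma_n,\qquad
D_y\psi_n=\alpha'_n\psi_{n-1}+\beta'_n\psi_n+\gamma'_n,
\end{equation}
with coefficients in $k$ and $\alpha_n\alpha_n'\neq0$. After subtracting an element of $k$, each $\psi_n$ therefore satisfies an equation of the form \eqref{L}, and $\dv\psi_n$ generates $\Lambda'$.

\subsection{Quadratic Systems}

Suppose that $\E$ is an extension both of $\Lin$ and of a system $\Q$ with $x,y\in K(\Q)$. An affine function on $\Q$ is a function on $\Q$ which is affine on $\E$. A \emph{potential} is a function $w$ on $\Q$ for which $D_xw$ and $D_yw$ are polynomials of degree at most two over $k$ in the affine functions on $\Q$. We call $\Q$ \emph{quadratic} if the differentials of its affine functions and potentials span $\Omega(\Q)$.

By \eqref{chain}, such a $\Q$ is a quadratic system over a linear equation $\Lin'$ in the sense of the Introduction. Moreover, the affine functions on $\E$ form a third linear equation, which maps to both $\Lin$ and $\Lin'$ by linear differential substitutions. So $\Lin$ and $\Lin'$ are related by a linear B\"acklund transformation.

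\begin{Theorem}\label{quad}
Every extension $\E$ of $\Lin$ has an extension which is a quadratic system.
\end{Theorem}

The first step of the proof is the standard normal form for a conservation law with values in contact forms. Anderson and Kamran \cite{AK} used that normal form to show that there are no such laws of contact degree three or more when no Laplace invariant vanishes.

\begin{proof}
Choose $\E'\to\E$ on which the flat bundle $\Omega(\E)/\Omega_0$ is trivial, and take all coefficients in $K(\E')$. Let $\eta$ represent a member of a flat frame. Then $D_x\eta=P\theta$ and $D_y\eta=P'\theta$ for some differential operators $P,P'$, and
\[
D_yP-D_xP'=NL
\]
for some operator $N$. Write $N=\rho+D_yN_1-D_xN_2$, with $\rho$ a function. Replacing $P,P'$ by $P-N_1L$, $P'-N_2L$, we may assume that $N=\rho$. Applying the formal adjoint of the identity to $1$ gives $L^*\rho=0$. By Lemma \ref{aff}{\bf[ii]}, $\rho$ is affine.

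The operators $P_0=\rho(D_x+b)$ and $P_0'=D_y(\rho)-a\rho$ also satisfy $D_yP_0-D_xP_0'=\rho L$. Writing operators with their coefficients on the right, we conclude that $P-P_0=D_xN_0$ and $P'-P_0'=D_yN_0$ for some $N_0$. After replacing $\eta$ by $\eta-N_0\theta$, we have
\begin{equation}\label{eta}
D_x\eta=\rho\,(D_x+b)\theta,\qquad D_y\eta=(D_y\rho-a\rho)\,\theta .
\end{equation}

It follows that $D_x\dv\eta=\dv\rho\wedge(D_x+b)\theta\in\Lambda\wedge\Lambda$. By Lemma \ref{aff}, $\dv\eta=\sum g_{ij}\,\dv F^i\wedge\dv F^j$, with $g_{ij}\in k$ and $F^i$ affine on $\E'$. Therefore
\[
\eta=\dv w+\sum g_{ij}F^i\,\dv F^j
\]
for some function $w$. By \eqref{eta}, $\dv D_xw$ and $\dv D_yw$ are combinations of forms in $\Lambda$ with affine coefficients. So $w$ is a potential.

The affine functions on $\E'$ and these finitely many potentials generate a quadratic system between $\E'$ and $\Lin$. The span of its contact forms contains $\Omega_0$ and each $\eta$, and hence all of $\Omega(\E)$. It is therefore an extension of $\E$.
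\end{proof}

\section{B\"acklund Transformations by Quotients}

We now examine the second projection of a B\"acklund transformation.

\begin{Lemma}\label{vert}
Let $\E$ be an extension of both $\Lin$ and $\I$. Let $Z$ range over the flat sections of $V(\E/\I)$ on an extension where this bundle is trivial.
\pt{i} $Zx$ and $Zy$ lie in $k$. There is a system $\Q$ between $\E$ and $\I$ such that $V(\Q/\I)$ is trivial and $V(\E/\Q)$ is spanned by those $Z$ with $Zx=Zy=0$ and $R_Z=0$.
\pt{ii} If $x,y\in K(\I)$, then each $R_Z$ is a real constant $c_Z$, and $ZF-c_ZF\in k$ for every affine function $F$ on $\E$.
\end{Lemma}
\begin{proof}
{\bf Part [i]}: Put $\xi_1=Zx$ and $\xi_2=Zy$. Flatness means that $[D_x,Z]=(D_x\xi_1)D_x$ and $[D_y,Z]=(D_y\xi_2)D_y$. Applying these to $y$ and to $x$ gives $D_x\xi_2=D_y\xi_1=0$. Hence $\xi_1=\xi_1(x)$ and $\xi_2=\xi_2(y)$.

The field $Z^0=Z-\xi_1D_x-\xi_2D_y$ annihilates $x,y$ and commutes with $D_x,D_y$. For $f\in K(\I)$ we have $Zf=0$, so \eqref{sz} gives
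\begin{equation}\label{key}
Z^0(\sigma(f))=-\sigma(f)R_{Z^0}-\xi_1\sigma(D_xf)-\xi_2\sigma(D_yf).
\end{equation}
Let $\Q$ be generated by the coefficients of all the $\sigma(f)$, $f\in K(\I)$. By \eqref{key} and \eqref{sy}, each $Z$ maps $K(\Q)$ into itself. Thus $V(\Q/\I)$ is spanned by symmetries of $\Q$. By \eqref{key} again, $Z$ annihilates $K(\Q)$ exactly when $\xi_1=\xi_2=0$ and $R_Z=0$. These $Z$ span $V(\E/\Q)$, by [F1].

{\bf Part [ii]}: Now $Z=Z^0$. The function $Zu$ satisfies \eqref{L}, so $R_Z$ has coefficients in $k$. For affine $F$, equation \eqref{sz} becomes
\begin{equation}\label{ZF}
\sigma(ZF)=\sigma(F)R_Z,
\end{equation}
so $ZF$ is affine. If $R_Z=0$, then $ZF\in k$. The affine functions on $\Q$ are therefore cut out from those on $\E$ by finitely many $k$-linear conditions, and their differentials form a non-zero submodule of $\Lambda$. Let $\dv\psi_n$ be its basis from Lemma \ref{basis}.

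The left side of \eqref{key} has order at most that of $\sigma(f)$, so $R_Z$ has order at most $0$. By \eqref{ZF}, $Z$ does not raise $\ox$ on affine functions. By symmetry it does not raise $\oy$. As $Z$ preserves $K(\Q)$, we obtain $\dv(Z\psi_n)=c_n\dv\psi_n$ with $c_n\in k$. Applying $Z$ to \eqref{chain} and comparing coefficients of $\psi_n$ gives $D_xc_n=D_yc_n=0$. So $c_0$ is a real constant, and \eqref{ZF} with $F=\psi_0$ gives $R_Z=c_0$. The last assertion follows from \eqref{ZF}.
\end{proof}

In the situation of {\bf[ii]}, let $P$ be a polynomial of degree at most two in affine functions. Then $ZP-2c_ZP$ is affine. Taking $P=D_xw$, we find that
\begin{equation}\label{Zw}
Zw-2c_Zw\quad\text{is affine for every potential $w$.}
\end{equation}

\begin{proof}[Proof of Theorem B{\bf[i]} when $x,y\in K(\I_2)$]
By Theorem \ref{quad}, $\B$ has an extension $\Q_0$ which is quadratic, with potentials $w^\alpha$. Choose $\E'\to\Q_0$ on which $V(\Q_0/\I_1)$ and $V(\Q_0/\I_2)$ are trivial. Let $\M$ be the system between $\E'$ and $\Q_0$ generated by all the affine functions on $\E'$. It is quadratic, and the same potentials $w^\alpha$ suffice for it. By \eqref{Zw}, $Zw^\alpha\in K(\M)$ for every flat section $Z$ of $V(\Q_0/\I_a)$.

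Let $Z'$ be a flat section of $V(\M/\I_a)$ on an extension of $\E'$ where this bundle is trivial. Its restriction to $K(\Q_0)$ is a flat section of $V(\Q_0/\I_a)$, and hence is one of the preceding $Z$. So $Z'w^\alpha\in K(\M)$. By Lemma \ref{vert}{\bf[ii]}, also $Z'F\in K(\M)$ for every affine function $F$ on $\M$. Thus $Z'$ is a vector field on $\M$ itself. Both bundles $V(\M/\I_a)$ are therefore trivial, and Lemma \ref{crit} applies.
\end{proof}

\begin{Lemma}\label{nil}
Let $\M$ be quadratic. Let $\Gamma$ be a finite dimensional algebra of symmetries which annihilate $x,y$ and map affine functions into $k$. Then $\M/\Gamma$ is quadratic.
\end{Lemma}
\begin{proof}
As in \eqref{Zw}, the elements of $\Gamma$ map potentials to affine functions. A bracket of two elements annihilates the affine functions, so it maps potentials to constants and is central. Thus $\Gamma$ is nilpotent, and we may form the quotient one vector field $Z$ at a time.

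If $Z$ annihilates the affine functions, the $Zw^\alpha$ are constants. The invariant real linear combinations of the $w^\alpha$ then serve as potentials for the quotient.

Otherwise choose an affine function $t$ with $Zt=1$. Every affine function has the form $gt+\ell$, with $g\in k$ and $\ell$ affine and invariant. If $Zw=gt+\ell$, then $w-\frac12gt^2-\ell t$ is invariant. Its total derivatives are invariant polynomials of degree at most two in $t$ and the invariant affine functions, so they do not involve $t$. It is therefore a potential on the quotient.
\end{proof}

\begin{proof}[Proof of Theorem C]
Given $\B$, apply Lemma \ref{vert}{\bf[i]} to $\B\to\I_2$. This gives $\I_2=\Q/\Gamma$, where $\Gamma$ is the algebra of flat sections of $V(\Q/\I_2)$.

Since $x,y\in K(\Q)$, the preceding proof of Theorem B{\bf[i]} applies to $\Lin\leftarrow\B\to\Q$. It represents $\Q$ as the quotient of a quadratic system $\M$ by a symmetry algebra. The elements $Z$ of this algebra restrict to flat sections of $V(\B/\Q)$, so they have $R_Z=0$. By Lemma \ref{nil}, $\Q$ is quadratic.

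If $x,y\in K(\I_2)$, then $Z\mapsto c_Z$ is injective on $\Gamma$. So either $\Gamma=0$, or $\Gamma$ is spanned by a field $Z$ with $c_Z=1$. In the second case we add elements of $k$ to the $\psi_n$ so that $Z\psi_n=\psi_n$. By \eqref{Zw}, $Zw=2w+\ell+g$, with $\ell$ linear in the $\psi_n$ and $g\in k$. The replacement
\begin{equation}\label{hom}
w\mapsto w+\ell+g/2
\end{equation}
gives $Zw=2w$. Then $\Q$ is homogeneous and $Z$ generates the scaling.

Conversely, the fibre product over $\Lin'$ of $\Q$ with a linear B\"acklund transformation between $\Lin'$ and $\Lin$ is an extension of both $\Lin$ and $\Q/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem B{\bf[i]} when $r_1=r_2=1$]
The last proof, with $\B$ in place of $\I_2$, shows that $\B$ is itself quadratic. Let $Z\ne0$ be a flat section of the line bundle $V(\B/\I_a)$ over some extension. If there is an $f\in K(\B)$ with $0\neq Zf\in K(\B)$, then $Z$ is defined on $\B$.

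By Lemma \ref{vert}, we may take for $f$ one of $x$, $y$ or an affine function, unless $Z$ annihilates all of these. In that case the $Zw^\alpha$ are constants, not all zero, and we take a potential. So Lemma \ref{crit} applies with $\M=\B$.
\end{proof}

\begin{Example}\label{ex1}
Theorem B{\bf[i]} fails if both of its alternative hypotheses are dropped. Let $\Lin$ be $u_{xy}=u$, and let $\phi=\sum (xy)^n/(n!)^2$. This is a solution whose derivatives $\phi_n=\partial_x^n\phi$ are linearly independent over $\R$. Define $\B$ by adjoining $t$ with
\[
t_x=\phi\,u_x,\qquad t_y=\phi_y\,u .
\]
Let $\I_2$ be the quotient of $\Lin$ by translation in $x$, on the set $u_x\ne0$. Then $r_1=1$ and $r_2=2$.

Suppose that $\M$ is as in Lemma \ref{crit}. Then $\partial_x$ lifts to a symmetry $Z$ of $\M$, and $t_n=Z^nt$ satisfies the same equations as $t$, with $\phi_n$ in place of $\phi$. The forms $\dv t_n$ are flat sections of the finite rank bundle $\Omega(\M)/\Omega_0$. By [F1], a non-trivial constant combination $\eta$ of them lies in $\Omega_0$. It satisfies $D_x\eta=\rho D_x\theta$ and $D_y\eta=\rho_y\theta$ with $\rho\neq0$. Hence $\ox\eta=0$ and $\oy\eta<0$. No form in $\Omega_0$ has these orders.
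\end{Example}

\section{Linearizable Equations $U_{xy}=f(x,y,U,U_x,U_y)$}

Let $\I_2$ be an equation \eqref{f} as in Theorem D, and let $\B$ relate it to a linear equation $\Lin$. By Lemma \ref{tors}{\bf[ii]}, the only intermediate integrals of $\B$ are functions of $x$ and functions of $y$. We may therefore take $x,y$ as the independent variables of $\Lin$, and its Laplace sequence is infinite in both directions.

By Theorem C, $\I_2=\Q/\Gamma$, where $\Gamma$ is zero or is spanned by the scaling field $Z$. Let $\psi_n$ be the affine functions on $\Q$ given by Lemma \ref{basis}, with $Z\psi_n=\psi_n$ if $\Gamma\ne0$. We shift $\oy$ by a constant so that $\oy\psi_n=-n$. Put
\[
i=\ox U,\qquad j=\oy U .
\]

\begin{Lemma}\label{norm}
Let $w$ be a potential on $\Q$ which is not affine. Then $-j\le i+1$. After subtracting from $w$ a polynomial of degree at most two in the $\psi_n$, we have $\ox w\le i$ and $\oy w\le j$.
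\end{Lemma}
\begin{proof}
For $e\ge i$, let $\Omega_e$ be the space of forms in $\Omega(\Q)$ with $\ox\le e$. It is spanned by the differentials of the $D_x^pU$ with $p\le e-i$, of all the $D_y^qU$, and, if $\Gamma\neq0$, of $\psi_e$. In particular it is spanned by exact forms.

Suppose that $e=\ox w>i$. The leading coefficient of $\sigma(w)$ equals that of $\sigma(D_xw)$, which is affine. Hence $\dv w-F\,\dv\psi_e\in\Omega_{e-1}$ for an affine function $F$ on $\Q$. Differentiating gives $\dv F\wedge\dv\psi_e\equiv0$ modulo $\Omega_{e-1}$. So $F=g\psi_e+\ell$, with $g\in k$ and $\ox\ell<e$. Subtracting $\frac12g\psi_e^2+\ell\psi_e$ lowers $\ox w$. By repetition we reach a potential $w'$ with $\ox w'\le i$. The same argument in $y$, starting again from $w$, gives $w''$ with $\oy w''\le j$.

The polynomial $D_xw'$ involves only the $\psi_n$ with $n\le i+1$, and $D_xw''$ involves only those with $n\ge-j$. Call $|m-n|$ the width of the monomial $\psi_m\psi_n$. By \eqref{chain}, for $m\le n$ and $g\ne0$ the quadratic part of $D_x(g\psi_m\psi_n)$ is a non-zero multiple of $g\psi_m\psi_{n+1}$ plus terms of smaller width. Subtracting such monomials, we may arrange that the quadratic parts of $D_xw'$ and $D_xw''$ contain only squares. This preserves the bounds on $\ox w'$ and $\oy w''$.

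The same observation, applied to the terms of greatest width in $w'-w''$, shows that this polynomial has no quadratic part. So $D_xw'$ and $D_xw''$ have the same quadratic part $\sum g_n\psi_n^2$, where $-j\le n\le i+1$. It is not zero, since $w$ is not affine. Hence $-j\le i+1$.

Every index $n$ now satisfies $n\le i$ or $n\ge-j$. So $w'-w''=\ell'-\ell''$, where $\ell',\ell''$ are affine, $\ox\ell'\le i$ and $\oy\ell''\le j$. The potential $w'-\ell'=w''-\ell''$ satisfies both bounds.
\end{proof}

\begin{proof}[Proof of Theorem D]
Choose potentials $w^\alpha$ whose differentials, together with the $\dv\psi_n$, form a basis of $\Omega(\Q)$. Normalize them by Lemma \ref{norm}. If $\Gamma\ne0$, apply \eqref{hom} as well. This preserves the bounds, because by \eqref{sz} the field $Z$ raises neither order.

The space $W$ of forms in $\Omega(\Q)$ with $\ox\le i$ and $\oy\le j$ then has the basis
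\begin{equation}\label{W}
\dv w^\alpha,\qquad \dv\psi_n\quad(-j\le n\le i).
\end{equation}
Its intersection with the span of $\Omega(\I_2)$ is spanned by $\dv U$. Thus $\dim W=1$ if $\Gamma=0$. If $\Gamma\neq0$, then $\dim W=2$, since $Z$ annihilates none of the forms \eqref{W}. Moreover $U$ is a $\Gamma$-invariant function of $x$, $y$ and the functions in \eqref{W}. There are five cases.

\smallskip\noindent\emph{One affine function.} Then $U=g(x,y,\psi_i)$, which is {\bf[a]}.

\smallskip\noindent\emph{One potential $w$.} Here $-j=i+1$. So $D_xw$ is a polynomial in $\psi_{i+1}$ alone and $D_yw$ is a polynomial in $\psi_i$ alone, both of degree exactly two. Completing squares gives $D_xw=\epsilon\psi^2+g_1$ and $D_yw=\epsilon'\chi^2+g_2$, with $\psi,\chi$ affine, $g_1,g_2\in k$ and $\epsilon,\epsilon'=\pm1$. The compatibility condition is a polynomial identity in $\psi,\chi$. Its constant term allows us to remove $g_1,g_2$ by subtracting an element of $k$ from $w$. The remaining terms give
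\begin{equation}\label{dirac}
\psi_y=p\chi,\qquad \chi_x=q\psi,
\end{equation}
with $\epsilon p=\epsilon'q\ne0$. Hence $w_{xy}^2=4pq\,w_xw_y$, which is {\bf[c]}.

\smallskip\noindent\emph{Two affine functions.} By \eqref{chain}, suitable multiples $\psi$ of $\psi_i$ and $\chi$ of $\psi_{i-1}$ satisfy \eqref{dirac} for some $p,q\in k$. The invariant $v=\log(\psi/\chi)$ satisfies $v_{xy}=(\psi_y/\psi)_x-(\chi_x/\chi)_y$, which is {\bf[b]}.

\smallskip\noindent\emph{One affine function $t=\psi_i$ and one potential $w$.} Here $-j=i$. So $D_xw$ is a quadratic form in $\psi_i,\psi_{i+1}$, that is, in $t,t_x$. Likewise $D_yw$ is a quadratic form in $t,t_y$. The invariant is $w/t^2$, which is {\bf[d]}.

\smallskip\noindent\emph{Two potentials $w,\tilde w$.} Treat $w$ as in the second case. Then $D_x\tilde w=g\psi^2$ and $D_y\tilde w=h\chi^2$ with $g,h\in k$. Compatibility gives $g_y=h_x=0$ and $\epsilon g=\epsilon'h$. So $\epsilon g$ is constant and $\tilde w-\epsilon gw$ is a first integral. This case does not occur.

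\smallskip
It remains to construct the transformations for {\bf[b]}--{\bf[d]}. Each is a Pfaffian system of rank two on a 6-manifold with two 1-dimensional symmetry groups, so that Theorem A applies with $H$ trivial.

For {\bf[b]}, take \eqref{dirac} with coordinates $(x,y,\psi,\chi,\psi_x,\chi_y)$. The quotient by scaling is {\bf[b]}. Translation by a solution $(\bar\psi,\bar\chi)$ with $\bar\psi\bar\chi\ne0$ has the independent invariants $x,y,t,t_x,t_y$, where $t=\bar\chi\psi-\bar\psi\chi$. Since $t_{xy}$ is another linear invariant on the same manifold, $t$ satisfies a linear equation.

For {\bf[c]}, write $v_x=\epsilon\psi^2$ and $v_y=\epsilon'\chi^2$, so that \eqref{dirac} holds. Choose non-vanishing functions $\alpha,\beta$ of $(x,y)$ with $\alpha_y=q\beta$ and $\beta_x=p\alpha$, and adjoin $t$ with $t_x=\alpha\psi$, $t_y=\beta\chi$. On the manifold with coordinates $(x,y,\psi,\chi,v,t)$, the quotient by $\partial_t$ is {\bf[c]}. The quotient by $\partial_v$ is $t_{xy}=(\alpha_y/\alpha)t_x+(\beta_x/\beta)t_y$.

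For {\bf[d]}, use the coordinates $(x,y,t,t_x,t_y,w)$. The quotient by $\partial_w$ is linear. The relations $v_x=w_x/t^2-2vt_x/t$ and $v_y=w_y/t^2-2vt_y/t$ can be solved for $t_x/t$ and $t_y/t$ on an open set. So $(x,y,v,v_x,v_y)$ are coordinates on the quotient by scaling, and the invariant $v_{xy}$ is a function of them.
\end{proof}

\begin{Example}
Take $t_{xy}=t$, with $w_x=t_x^2+t^2$ and $w_y=t_y^2+t^2$. The substitution $w/t^2=-\coth U$ gives
\[
U_x=\Bigl(\frac{t_x}{t}\sinh U+\cosh U\Bigr)^2-1,\qquad U_y=\Bigl(\frac{t_y}{t}\sinh U+\cosh U\Bigr)^2-1 .
\]
This is the linearization of equation (2.14) in \cite{MS}, which is therefore of type {\bf[d]}.
\end{Example}

\section{Linear Equations with Terminating Laplace Sequence}

In Sections 6.1 and 6.2, $\B$ is an extension of $\Lin$. We construct an extension $\M\to\B$, depending only on $\B$, such that $V(\M/\I)$ is trivial for \emph{every} minimally or maximally compatible extension $\B\to\I$. By Lemma \ref{crit} this proves Theorem B{\bf[ii]}.

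It also proves Theorem B{\bf[iii]} for terminating sequences, because $\B\to\I_a^+$ is minimally compatible. For an infinite sequence, $\I_1^+=\Lin$ and $x,y\in K(\I_2^+)$, so {\bf[iii]} follows from {\bf[i]}.

\subsection{Termination in One Direction}

We may assume that $\check T(\Lin)\neq0$ and $\hat T(\Lin)=0$. Then $\hat T=0$ on every extension. In this case $\M=\B$ will do.

\begin{Theorem}
If $\B\to\I$ is minimally or maximally compatible, then $V(\B/\I)$ is trivial.
\end{Theorem}
\begin{proof}
A non-zero element of $\check T(\Lin)$ has zero symbol. It therefore contains no $D_x^i\theta$ with $i\ge1$, and is of the form $P\theta$ with $P\in K[D_y]$. Hence $\Omega(\B)/\check T(\B)$ is finitely generated over $K[D_x]$. It is torsion free of rank one, and $K[D_x]$ is a left and right principal ideal domain. So it is free on one generator $\omega$, which we scale so that $\sigma(\omega)$ is monic.

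Write $D_y\omega\equiv A\omega$ modulo $\check T$, with $A\in K[D_x]$. The leading terms in \eqref{sy} give $A=-a$.

Let $Z$ be a flat section of $V(\B/\I)$ on a trivializing extension. In the minimally compatible case, $Z$ annihilates $x$, $y$ and $\check T(\B)$. The function $z=\omega(Z)$ then satisfies $D_yz=-az$. Thus $\dv z\in\hat T=0$ and $z\in k$. Since $(D_x^n\omega)(Z)=D_x^nz\in k$, the field $Z$ is defined on $\B$.

In the maximally compatible case the rank is at most one, because all the $x$-integrals are functions of $x$. If $Z\ne0$, then $Zx\neq0$. Flatness gives $D_y(Zx)=0$, so $Zx\in k$, and again $Z$ is defined on $\B$.
\end{proof}

\subsection{Termination in Both Directions}

Now a prolongation of $\Lin$ is Darboux integrable. By \cite[Theorem 6.1]{AF2}, so is a prolongation of $\B$. We use the quotient representation of Anderson, Fels and Vassiliou \cite[Theorem 1.4]{AFV}; see also \cite[Section 4.2]{AF2}. It states that a Darboux integrable system is locally the quotient of a sum of two systems without first integrals by the diagonal action of its Vessiot group, which acts freely and transversely on each summand.

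After prolongation this gives $\B=\M/H$ with $\M=\M_1\times\M_2$, where $D_x$ is a vector field on $\M_1$ and $D_y$ is a vector field on $\M_2$. The $x$-integrals of $\M$ are the functions on $\M_1$, and those of $\B$ are the $H$-invariant ones. The same holds for $y$ and $\M_2$. Let $\h_1$, $\h_2$ and $\h$ be the Lie algebras of the actions of $H$ on the first factor, on the second factor, and diagonally.

\begin{Lemma}\label{split}
Suppose that a flat principal bundle over $\M$ has one section which is parallel along $D_y$ and another which is parallel along $D_x$. Then it has a flat section.
\end{Lemma}
\begin{proof}
Locally the structure group is a matrix group. Relative to the first section, the equations for a flat section are $D_xg=Ag$ and $D_yg=0$. Flatness gives $D_yA=0$, so $A$ is a function on $\M_1$. The second section is a solution of $D_xg=Ag$. Fixing its argument in $\M_2$ gives a solution of both equations.
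\end{proof}

The maximally compatible half of the next theorem is essentially Theorem D of \cite{AF1}. We include a proof because the same $\M$ must serve for both projections.

\begin{Theorem}\label{DI}
If $\B\to\I$ is minimally or maximally compatible, then $V=V(\M/\I)$ is trivial.
\end{Theorem}
\begin{proof}
In the minimally compatible case, $V$ annihilates the $H$-invariant functions on both factors. It is therefore an invariant subbundle of the trivial bundle spanned by $\h_1\oplus\h_2$, and [F1] applies.

In the maximally compatible case, a vector in $V$ which is tangent to $\M_2$ annihilates the $x$-integrals of $\B$, so it projects to zero in $\B$. It thus lies in the span of $\h$, and it vanishes because $H$ acts freely on $\M_1$. Hence there are functions on $\M_1$ which are fibre coordinates for $\M\to\I$. They are annihilated by $D_y$, so the dual frame of $V$ is parallel along $D_y$. In the same way $V$ has a frame which is parallel along $D_x$. Now apply Lemma \ref{split} to the frame bundle.
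\end{proof}

This completes the proof of Theorem B.

\begin{Remark}\label{recover}
Let $\I_1$ be the wave equation, and let $\I_2$ and $\B$ be as in Section 7 of \cite{AF2}. On the $n$-th prolongation, $\I_1$ has $n+2$ independent integrals in each family and $\I_2$ has $n+1$. An extension of rank one adds at most one to each family \cite[(6.2)]{AF2}. So $\B$ has $n+2$, the map $\bfp_1$ is minimally compatible, and $\bfp_2$ is maximally compatible. The proof of Theorem \ref{DI} makes no use of analyticity beyond constancy of ranks, so it also covers the smooth setting of \cite{AF2}.
\end{Remark}

\begin{Example}\label{ex2}
The hypothesis in Theorem B{\bf[ii]} is needed even when $r_1=r_2=1$. Adjoin to $u_{xy}=0$ a variable $z$ with
\[
z_x=F=1+u_xz^3,\qquad z_y=0 .
\]
Then $v=u+z$ satisfies $v_{xy}=0$. For $z\neq-1$ this is a B\"acklund transformation with 1-dimensional fibres.

Suppose that it arises by symmetry reduction. Then the fibres of $\bfp_1$ are modelled on $G_1/H$. By Lie's classification of transitive actions on a line, there is a fibre coordinate $\zeta$ for which $D_x\zeta$ and $D_y\zeta$ are quadratic polynomials in $\zeta$ over $K(\I_1)$. The Schwarzian derivative $s$ of $\zeta$ with respect to $z$ then satisfies
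\[
D_ys=0,\qquad D_xs+2F_zs+F_{zzz}=0 .
\]
The first equation makes $s$ a function of $x,z,u_x,u_{xx},\dots$, and the highest derivative in the second shows that $s=s(x,z)$. Hence $s_x+s_z=0$ and $z^3s_z+6z^2s+6=0$. Along a line $z-x=\text{const}$, both $s$ and $s_z$ are constant, so the last equation is impossible.
\end{Example}

\subsection{Non-existence of B\"acklund Transformations}

\begin{proof}[Proof of Theorem E]
Since $\I_2$ is Darboux integrable, $\B$ has non-trivial integrals in both families. By Lemma \ref{tors}{\bf[ii]}, so does $\Lin=\I_1$. Write $\B=\M/H$ as in Section 6.2.

We first bound $[\h,\h]$. The formation of $\hat T$ and $\check T$ commutes with enlarging the field from $k$ to $K$. So there are non-zero operators $P\in k[D_y]$ and $P'\in k[D_x]$ with $P\theta\in\check T$ and $P'\theta\in\hat T$. Each $Z\in\h_1$ annihilates the intermediate integrals of $\B$, and therefore $P(Zu)=P'(Zu)=0$. Thus $\dv(Zu)\in\hat T\cap\check T=0$, that is, $Zu\in k$. It follows that $[\h_1,\h_1]$ annihilates $u$ and lies in $V(\M/\I_1)$. Its span meets $V(\M/\B)$ trivially, so $\dim[\h,\h]\le r_1$.

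Next let $\I_2=\M'/G$, with $\M'=\M_1'\times\M_2'$, be the quotient representation of $\I_2$. Then $\M'\to\I_2$ is a flat principal bundle. If $\Sigma_a\subset\M_a'$ are slices for $G$, the sections $\Sigma_1\times\M_2'$ and $\M_1'\times\Sigma_2$ are each parallel along one of the two characteristics. By Lemma \ref{split}, the pullback of this bundle to $\M$ has a flat section. This is a map $\varphi\colon\M\to\M'$ over $\I_2$ which preserves the characteristics.

The map $\varphi$ is generically a submersion. Otherwise its image would locally be a proper submanifold tangent to both characteristics. Suitable translates of it under $G$ would foliate an open set, giving a first integral of $\M'$.

For $Z\in\h$, the section $\varphi_*Z$ of the trivial bundle $V(\M'/\I_2)$ is flat. So $Z$ is $\varphi$-related to an element $\rho(Z)\in\g$, and $\rho\colon\h\to\g$ is a homomorphism. Put $\mathfrak s=\rho(\h)$. Then $\dim[\mathfrak s,\mathfrak s]\le r_1$. Since $\varphi_*$ induces a surjection from $V(\B/\I_2)$ onto $\g/\mathfrak s$, we also have $\operatorname{codim}\mathfrak s\le r_2$.

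If $\g=\mathfrak{so}(3)$ and $r_2\le1$, then $\mathfrak s=\g=[\g,\g]$, and therefore $r_1\ge3$.
\end{proof}

By \cite[Theorem 7.8]{AF2}, the equation $u_{xy}=\sqrt{1-u_x^2}\sqrt{1-u_y^2}/\sin u$ has Vessiot algebra $\mathfrak{so}(3)$. It therefore has no B\"acklund transformation with 1-dimensional fibres, of any order, to any linear equation \eqref{L}.

\end{document}
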